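\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Nonarithmetic rank one orbit closures in hyperelliptic loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

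\begin{document}

\begin{abstract}
We study nonarithmetic rank one $\GL^+(2,\R)$-orbit closures of hyperelliptic translation surfaces, in all genera and all strata. We show that the primitive ones have dimension at most $3$. We also show that such an orbit closure consists of covers of Veech surfaces or of genus $2$ eigenforms whenever at most four zeros are not Weierstrass points, or all zeros have even order, or the rel is maximal, or the genus is at most $4$. The proof rests on a wave equation satisfied by a Galois conjugate eigenform along the rel flow.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $\Om\cM_g$ be the space of pairs $(X,\om)$, where $X$ is a closed Riemann surface of genus $g \geq 2$ and $\om$ is a nonzero holomorphic $1$-form. The group $\GL^+(2,\R)$ acts on each stratum of $\Om\cM_g$, and every orbit closure $\cN$ is cut out locally by real linear equations in period coordinates \cite{EM}, \cite{EMM}. The smallest field $K$ over which these equations can be written is a number field \cite{Wri:field}, and $\cN$ is {\em nonarithmetic} if $K \neq \Q$. The orbit of $(X,\om)$ is closed exactly when $(X,\om)$ is a Veech surface. It then projects to a Teichm\"uller curve with trace field $K$.

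Closed orbits belong to a larger class. An orbit closure has {\em rank one} if its tangent space is spanned by the orbit directions together with deformations that move the zeros of $\om$ and fix its absolute periods. The dimension of the space of these deformations is the {\em rel} of $\cN$. There are two basic sources of nonarithmetic rank one orbit closures with positive rel. One can take covers of a Veech surface branched over moving points, or covers of the genus $2$ eigenforms for real multiplication discovered in \cite{Cal}, \cite{McM:HMS}. Further examples arise from Prym varieties \cite{McM:Prym}, and no general classification is known.

This paper concerns {\em hyperelliptic} orbit closures, meaning those in which every $X$ is hyperelliptic. Equivalently, these are the orbit closures in genus $0$ strata of quadratic differentials. In the hyperelliptic components of $\Om\cM_g(2g-2)$ and $\Om\cM_g(g-1,g-1)$ with $g > 2$, every orbit is closed, dense, or contained in a locus of covers \cite{Api:hyp}, \cite{Api:rank1}. These components are the cases in which the quadratic differential has a single zero. We allow any number of zeros.

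The hyperelliptic involution $\tau$ fixes some of the zeros of $\om$, which we call {\em Weierstrass zeros}, and it exchanges the others in pairs. The rel of a hyperelliptic orbit closure is at most the number of these pairs, and we call it {\em maximal} when equality holds. We say that $\cN$ {\em covers a Teichm\"uller curve} if every surface in $\cN$ is a translation cover of a surface in one fixed closed orbit. Our main result is the following.

\begin{thm} \label{thm:main}
Let $\cN \subset \Om\cM_g$ be a nonarithmetic hyperelliptic orbit closure of rank one. Suppose that one of the following holds.
\begin{enumerate}
\item At most four zeros of $\om$ are not Weierstrass points.
\item Every zero of $\om$ has even order.
\item The rel of $\cN$ is maximal.
\item $g \leq 4$.
\end{enumerate}
Then either $\cN$ covers a Teichm\"uller curve, or $K$ is quadratic and every surface in $\cN$ is a translation cover of a genus $2$ eigenform.
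\end{thm}

In particular, under any of these conditions, fields of degree at least $3$ arise only from Teichm\"uller curves. Our second result holds in every stratum. Recall that $(X,\om)$ is {\em primitive} if it is not a translation cover of a surface of lower genus.

\begin{thm} \label{thm:general}
Let $\cN$ be a nonarithmetic hyperelliptic orbit closure of rank one.
\begin{enumerate}
\item If $\cN$ contains a primitive surface, then $\dim_\C \cN \leq 3$.
\item If $\cN$ does not cover a Teichm\"uller curve, then $\om$ has a zero of odd order, and every nontrivial Galois conjugate of the plane spanned by $\re \om$ and $\im \om$ has Lyapunov exponents $\pm 1/2$.
\end{enumerate}
\end{thm}

These results fall short of a complete classification in two respects. They do not list the Teichm\"uller curves that occur. They also leave open the existence of $3$-dimensional primitive examples in genus at least $5$ with six or more non-Weierstrass zeros.

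Our approach is to study a Galois conjugate eigenform $\eta$ in the flat coordinate $z$ of $\om$. In Section \ref{sec:conj}, we show that the Lyapunov exponent attached to $\eta$ is determined by the orders of vanishing of $\eta$ at the zeros of $\om$, and that the corresponding leading coefficients have constant ratios on $\cN$. In Section \ref{sec:rel}, we differentiate $\eta$ along a rel deformation and prove Theorem \ref{thm:general}. In Section \ref{sec:wave}, a Riemann--Hurwitz count shows that a primitive $u$ of $\eta$ satisfies
\[
\partial_t^2 u - \partial_z^2 u + b(t) u = 0,
\]
where $t$ is the rel parameter. We deduce that $f = \eta/\om$ satisfies $(df/dz)^2 = Q(f)$ for a polynomial $Q$ of degree $6$. This equation defines the genus $2$ quotient. \\

\paragraph{\bf Notes and references.} Orbit closures in genus $2$ are classified in \cite{McM:dyn}. The closest earlier result to Theorem \ref{thm:main} is that of \cite{Api:rank1}, which treats a single pair of zeros by deforming cylinders. Nonarithmetic orbit closures with rel in two nonhyperelliptic stratum components of genus $3$ are classified in \cite{Ygo:genus3}. Algebraically primitive Teichm\"uller curves in hyperelliptic components are classified in \cite{Win} for $\Om\cM_3(2,2)$, in \cite{Lee:two} for $\Om\cM_g(g-1,g-1)$ with $g > 2$, and in \cite{Lee:one} for $\Om\cM_g(2g-2)$ with $g \geq 5$.

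The comparison of vanishing orders with degrees and Lyapunov exponents in Section \ref{sec:conj} comes from \cite{YZ}, \cite{EKMZ} for Teichm\"uller curves, and from \cite{BEW} for other invariant measures. The use of the flat splitting of the Hodge bundle to constrain the tangent space of an orbit closure goes back to \cite{Mol:linear}; see also \cite{Yan}. The dichotomy in the proof of Lemma \ref{lem:integral} is that of \cite{Ygo:dense}.

\section{Conjugate eigenforms} \label{sec:conj}

We first fix notation and recall the results we need. We then study the Taylor coefficients of a conjugate eigenform at the zeros of $\om$.

Throughout the paper, $\cN$ is a nonarithmetic hyperelliptic orbit closure of rank one. Let $Z_1,\dots,Z_n$ be the zeros of $\om$, and let $N_i - 1$ be the order of $Z_i$. We replace $\cN$ by a connected finite cover of its normalization which is a manifold, on which the zeros and Weierstrass points are labelled, and on which we have chosen a coordinate $w_i$ centered at each $Z_i$ such that
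\[
\om = dz_i, \qquad z_i = w_i^{N_i}.
\]
We write $z_i^{k/N_i}$ for $w_i^k$. The universal cover of $\GL^+(2,\R)$ acts on $\cN$. The area one locus $\cN_1$ carries an invariant probability measure $\mu$ with smooth positive density.

A {\em rel vector} is a complex tangent vector to $\cN$ that fixes the absolute periods. It assigns a velocity $r_i \in \C$ to each zero, measured relative to a Weierstrass point. Since $\tau^*\om = -\om$, the zeros $Z_i$ and $\tau(Z_i)$ have opposite velocities, and Weierstrass zeros have velocity $0$. The rel vectors $r = (r_1,\dots,r_n)$ form a subspace of $\C^n$ that does not depend on the point of $\cN$.

\begin{thm} (\cite{Wri:field}, \cite{Fil:semi}, \cite{Fil:split}) \label{thm:split}
The field $K$ is totally real, and over $\cN$ there is a decomposition into flat subbundles
\[
H^1(X;\R) = \bigoplus_{\sigma : K \to \R} V_\sigma \oplus V'
\]
which is orthogonal for the intersection form and compatible with the Hodge decomposition. The plane $V_{\rm id}$ is spanned by $\re \om$ and $\im \om$, and the $V_\sigma$ are its Galois conjugates. Their sum is the cohomology of a factor $A$ of the Jacobian of $X$, which has real multiplication by an order in $K$ with $\om$ as an eigenform. If $r_i = r_j$ for every rel vector $r$, then $Z_i - Z_j$ is torsion in $A$.
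\end{thm}

Let $E \subset H^1(X;\R)$ be a flat subbundle of rank $2e$ compatible with the Hodge decomposition, and let $\Lambda(E)$ be the sum of its $e$ largest Lyapunov exponents. The {\em disk} through a point of $\cN$ is the holomorphic curve $\om + \zeta \ol{\om}$, $|\zeta| < 1$, in its orbit.

\begin{thm} (Kontsevich--Forni formula; see \cite{FMZ}) \label{thm:KF}
There is a bounded continuous function $\Phi_E \geq 0$ on $\cN$, invariant under scaling of $\om$, with $\int \Phi_E \, d\mu = \Lambda(E)$ and with the following property. If $\theta_1,\dots,\theta_e$ is a holomorphic frame of $E^{1,0}$ along a disk, then the Hodge norm satisfies
\[
-\partial_\zeta \partial_{\ol\zeta} \log \|\theta_1 \wedge \cdots \wedge \theta_e\|^2 = \frac{\Phi_E}{(1-|\zeta|^2)^2}.
\]
\end{thm}

For $E = V_{\rm id}$ we have $\Phi_E = 1$.

\begin{thm} (Theorem 3 in \cite{EKZ}, together with \cite{AMY}) \label{thm:EKZ}
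Let $d_1,\dots,d_k \geq -1$ be the orders of the singularities of the quadratic differential induced by $\om^2$ on $X/\tau \cong \PP^1$. Then
\[
\Lambda(H^1(X;\R)) = \frac{1}{4} \sum_{d_j \text{ odd}} \frac{1}{d_j+2}.
\]
\end{thm}

For a holomorphic $1$-form $\theta$ on $X$, expand its local primitive at $Z_i$ as
\[
\int_{Z_i} \theta = \sum_{\nu} a_{i,\nu}(\theta) z_i^\nu, \qquad \nu \in \tfrac{1}{N_i}\Z_{>0}.
\]
We call the pair $(i,\nu)$ a {\em jet of weight $\nu$}. An ordered set $J$ of $e$ jets defines a holomorphic section of the dual of $\det E^{1,0}$ by
\[
s_J(\theta_1 \wedge \cdots \wedge \theta_e) = \det (a_j(\theta_l))_{j \in J, \, 1 \leq l \leq e}.
\]
A {\em section of weight $\nu$ on $E$} is a linear combination, with constant coefficients, of sections $s_J$ for which the weights of the jets in $J$ sum to $\nu$.

\begin{lem} \label{lem:jensen}
If there is a nonzero section of weight $\nu$ on $E$, then $\Lambda(E) \leq \nu$. Any two nonzero sections of weight $\Lambda(E)$ on $E$ have constant ratio.
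\end{lem}

\begin{proof}
Let $s$ be a nonzero section of weight $\nu$. The function
\[
v = \log \frac{|s(\theta_1 \wedge \cdots \wedge \theta_e)| \Area(\om)^{\nu/2}}{\|\theta_1 \wedge \cdots \wedge \theta_e\|}
\]
is independent of the frame, invariant under complex scaling of $\om$, and finite almost everywhere. Let $\ell$ be the length of a shortest saddle connection. The region $|z_i| < \ell/2$ is embedded in $X$, and integrating $|\theta|^2$ over it gives $|a_{i,\rho}(\theta)| \leq C_\rho \ell^{-\rho} \|\theta\|$. Since $\mu\{\ell < \varepsilon\} = O(\varepsilon^2)$ \cite{EMa}, the positive part of $v$ is integrable on $\cN_1$.

Let $\cA v$ be the average of $v$ over the circle $|\zeta| = 1/2$ in the disk through a given point. The operator $\cA$ preserves the $\mu$-integrals of scale-invariant functions. By Theorem \ref{thm:KF} and Jensen's formula,
\[
\cA v - v = \mathcal{B}(\Phi_E - \nu) + n_s
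\]
wherever $v$ is finite. Here $\mathcal{B}$ is integration over $|\zeta| < 1/2$ against a fixed positive rotation-invariant measure of finite mass $C > 0$. The term $n_s \geq 0$ is the sum of $-\log|2\zeta|$ over the zeros of $s$ in $|\zeta| < 1/2$.

The truncation $v_M = \max(v,-M)$ is integrable. We have $\cA v_M - v_M \geq \cA v - v$ where $v \geq -M$, and $\cA v_M - v_M \geq 0$ elsewhere. Thus
\[
0 = \int (\cA v_M - v_M) \, d\mu \geq \int_{v \geq -M} (\cA v - v) \, d\mu .
\]
Letting $M \to \infty$ gives $C(\Lambda(E) - \nu) + \int n_s \, d\mu \leq 0$, which proves the first claim.

Suppose $\nu = \Lambda(E)$, so that $n_s = 0$ almost everywhere. If $s$ vanished at a point without vanishing on the disk through that point, then $n_s$ would be positive almost everywhere in a neighborhood of the point, by Hurwitz's theorem. So the zero set of $s$ is a union of orbits. Some orbit has closure with nonempty interior, because $\cN$ is a finite cover of an orbit closure. Any section of weight $\Lambda(E)$ that vanishes at a point of this orbit therefore vanishes identically. Hence these sections form a vector space of dimension at most $1$.
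\end{proof}

Fix an embedding $\sigma \neq {\rm id}$. Let $\lambda = \Lambda(V_\sigma)$, let $\eta$ be a local holomorphic generator of the line bundle $V_\sigma^{1,0}$, and let $W$ be the orthogonal complement of $V_{\rm id} \oplus V_\sigma$. Let $\pi(\theta)$ be the coefficient of $\eta$ when $\theta$ is decomposed according to
\[
H^{1,0}(X) = \C\om \oplus \C\eta \oplus W^{1,0}.
\]
Let $\nu_i$ be the least $\nu$ for which $a_{i,\nu}(\eta)$ does not vanish identically on $\cN$.

Define a set of jets $J_0$ as follows. For each Weierstrass zero $Z_i$, include the jets $(i,k/N_i)$ with $k$ odd and $k < N_i$. For one zero $Z_i$ in each pair exchanged by $\tau$, include all of the jets $(i,\nu)$ with $\nu < 1$. Then $J_0$ has $g-1$ elements. Every holomorphic $1$-form $\theta$ satisfies $\tau^*\theta = -\theta$. So the jets in $J_0$ all vanish on $\theta$ if and only if $\theta/\om$ has no poles, that is, if and only if $\theta \in \C\om$. It follows that these jets are linear coordinates on $\C\eta \oplus W^{1,0}$ at every point of $\cN$. In particular, there are unique holomorphic functions $\pi_j$ such that
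\begin{equation} \label{eq:pi}
\pi = \sum_{j \in J_0} \pi_j a_j .
\end{equation}

\begin{thm} \label{thm:weights}
With notation as above, the following hold.
\begin{enumerate}
\item If $j \in J_0$ has weight greater than $\lambda$, then $\pi_j = 0$.
\item We have $\lambda = \min_i \nu_i$.
\item The coefficients $a_{i,\lambda}(\eta)$ with $\nu_i = \lambda$ have constant ratios and vanish nowhere on $\cN$.
\end{enumerate}
\end{thm}

\begin{proof}
A Weierstrass zero lies over a singularity of odd order $d = N_i - 2$, and its jets in $J_0$ have total weight
\[
\frac{(N_i-1)^2}{4N_i} = \frac{1}{4}\left(d + \frac{1}{d+2}\right).
\]
The right side vanishes when $d = -1$. A pair of zeros lies over a singularity of even order $d = 2N_i - 2$, and contributes $(N_i-1)/2 = d/4$. The orders of the singularities sum to $-4$. By Theorem \ref{thm:EKZ}, the total weight of $J_0$ is therefore $\Lambda(H^1(X;\R)) - 1 = \lambda + \Lambda(W)$.

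Suppose $j \in J_0$ has weight $\nu$ and $\pi_j \neq 0$. By Cramer's rule, $s_{J_0 \setminus \{j\}}$ is a nonzero section on $W$. Lemma \ref{lem:jensen} gives $\Lambda(W) \leq \lambda + \Lambda(W) - \nu$, which proves (1).

Applying Lemma \ref{lem:jensen} to $V_\sigma$ gives $\nu_i \geq \lambda$ for all $i$. Hence only jets of weight exactly $\lambda$ contribute to the sum $1 = \pi(\eta) = \sum_j \pi_j a_j(\eta)$. This proves (2), and it shows that the coefficients in (3) have no common zero. They have constant ratios by Lemma \ref{lem:jensen}.
\end{proof}

Let $f = \eta/\om$. This is a nonconstant $\tau$-invariant meromorphic function on $X$. For any function $h$, write $h' = dh/\om$. We will use the following description of the primitive quotient of $(X,\om)$, whose uniqueness is due to \cite{Mol:periodic}.

\begin{lem} \label{lem:quotient}
Let $Y$ be the closed Riemann surface with function field $\C(f,f',f'',\dots) \subset \C(X)$. Then $\om$ and $\eta$ descend to $Y$, and every translation quotient of $(X,\om)$ covers $(Y,\om)$. In particular, $Y$ has genus at least $2$ and does not depend on $\sigma$, and the map $(X,\om) \mapsto (Y,\om)$ commutes with the action of $\GL^+(2,\R)$.
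\end{lem}

\begin{proof}
The forms $\om = df/f'$ and $\eta = f\om$ descend to $Y$, and they are holomorphic there because their pullbacks are holomorphic. Now let $X \to X_0$ be any translation cover. The image of $H^1(X_0;\R)$ in $H^1(X;\R)$ is defined over $\Q$ and contains $V_{\rm id}$, so it contains every $V_\sigma$. Thus $\eta$ descends to $X_0$, and so do $f,f',f'',\dots$.
\end{proof}

\section{The rel flow} \label{sec:rel}

In this section, we differentiate $\eta$ along rel deformations and prove Theorem \ref{thm:general}. We say that $Z_i$ is a {\em pole of $f$} if $\nu_i < 1$.

Let $r$ be a rel vector, and let $(X_t,\om_t)$, for small $t \in \C$, be the corresponding deformation. Choose a Weierstrass point $o$ that is not a zero of $\om$, and consider the multivalued functions
\[
z = \int_o \om_t, \qquad u = \int_o \eta_t .
\]
Then $u' = f$. The periods of $z$ do not depend on $t$, so differentiation in $t$ at fixed $z$ is a well-defined operator $\partial_t$ away from the zeros. It commutes with $\tau$ and with $\partial_z$. Near $Z_i$, we have
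\[
u = a_{i,0} + \sum_{\nu > 0} a_{i,\nu} z_i^\nu, \qquad a_{i,\nu} = a_{i,\nu}(\eta),
\]
where $a_{i,0}$ is well defined up to a period of $\eta$. Let $D$ denote differentiation in $t$ at fixed $w_i$, so that
\begin{equation} \label{eq:D}
\partial_t = D - r_i \partial_z .
\end{equation}
We use a dot for the derivative of a function of $t$ alone.

The form $d(\partial_t u)$ is meromorphic with no residues, and its periods are the derivatives of the periods of $\eta$. So it represents the derivative $\nabla \eta$ of $\eta$ for the flat connection, which lies in $V_\sigma \otimes \C$. By (\ref{eq:D}) and the bilinear relations, the intersection pairing of $\nabla\eta$ with a holomorphic $1$-form $\theta$ is a fixed nonzero multiple of $\sum_i r_i \Res_{Z_i}(f\theta)$. This pairing vanishes for $\theta \in \C\om \oplus W^{1,0}$. Therefore
\[
\sum_{i=1}^n r_i \Res_{Z_i}(f\theta) = \kappa_r \, \pi(\theta), \qquad \kappa_r = \sum_{i=1}^n r_i \Res_{Z_i} \frac{\eta^2}{\om} .
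\]
The two zeros in a pair contribute equally to these sums, and Weierstrass zeros do not contribute. Computing the residues and comparing with (\ref{eq:pi}), we get
\begin{equation} \label{eq:rauch}
\kappa_r \, \pi_{(i,\nu)} = 2 r_i N_i \, \nu(1-\nu) \, a_{i,1-\nu}, \qquad (i,\nu) \in J_0 .
\end{equation}

\begin{lem} \label{lem:trivial}
Suppose $\kappa_r$ vanishes identically. Then $r_i = 0$ at every pole of $f$, we have $\partial_t u = \alpha(t) u$ for some function $\alpha$, and $(Y,\om)$ is constant along the flow of $r$.
\end{lem}

\begin{proof}
The first claim follows from (\ref{eq:rauch}). The class $\nabla\eta$ pairs trivially with $\eta$ in the symplectic plane $V_\sigma \otimes \C$, so $\nabla\eta = \alpha\eta$ for some $\alpha$. Then $\partial_t u - \alpha u$ is single-valued. It has no poles by (\ref{eq:D}) and the first claim, and it vanishes at $o$, so it is zero. After rescaling $\eta_t$, the germ of $f$ at $o$ is thus a function of $z$ that does not depend on $t$. This germ determines the field in Lemma \ref{lem:quotient} together with its derivation, and hence determines $(Y,\om)$.
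\end{proof}

\begin{lem} \label{lem:half}
Suppose $\kappa_r$ does not vanish identically. Then $\lambda = 1/2$, and there is a zero $Z_i$ with $r_i \neq 0$ and $\nu_i = 1/2$.
\end{lem}

\begin{proof}
The form $\eta^2/\om$ must have a pole at some $Z_i$ with $r_i \neq 0$, which means that $\nu_i \leq 1/2$. Replacing $Z_i$ by $\tau(Z_i)$ if necessary, we may assume that $(i,1-\nu_i) \in J_0$. Then $\pi_{(i,1-\nu_i)} \neq 0$ by (\ref{eq:rauch}), and Theorem \ref{thm:weights} gives
\[
1 - \nu_i \leq \lambda \leq \nu_i \leq 1/2 . \qedhere
\]
\end{proof}

In the situation of Lemma \ref{lem:half}, we label the zeros so that $\nu_1 = 1/2$. By Theorem \ref{thm:weights}, we can normalize $\eta$ on all of $\cN$ by requiring $a_{1,1/2} = 2$. Then near each zero,
\begin{equation} \label{eq:normal}
f = c_i z_i^{-1/2} + \text{higher order terms},
\end{equation}
where the $c_i$ are {\em constants}, $c_1 = 1$, and $c_i = 0$ if $\nu_i > 1/2$. For every rel vector $r$,
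\begin{equation} \label{eq:kappa}
\kappa_r = \sum_{i=1}^n r_i N_i c_i^2
\end{equation}
is now a constant. So $r \mapsto \kappa_r$ is a nonzero linear functional $\kappa$ on the space of rel vectors. By Lemma \ref{lem:trivial}, its kernel is the hyperplane $r_1 = 0$.

\begin{proof} (of Theorem \ref{thm:general})
First suppose that $\kappa_r = 0$ for every rel vector $r$. The tangent space of $\cN$ is spanned by rel vectors and orbit directions, so by Lemmas \ref{lem:quotient} and \ref{lem:trivial}, all of the quotients $(Y,\om)$ lie in a single orbit. The pushforward of $\mu$ is an invariant probability measure on the quotient of $\SL(2,\R)$ by the stabilizer of $(Y,\om)$. This stabilizer is therefore a lattice, and $\cN$ covers a Teichm\"uller curve. Since $\sigma$ was arbitrary, claim (2) now follows from Lemma \ref{lem:half}. Note that $\nu_i = 1/2$ forces $N_i$ to be even.

In all cases, the rel vectors with $\kappa_r = 0$ form a subspace of codimension at most $1$. Let $r$ be such a vector, and suppose $(X,\om) \in \cN$ is primitive, so that $X = Y$. By Lemma \ref{lem:trivial}, each $(X_t,\om_t)$ covers $(X,\om)$. These surfaces have the same genus, so they are isomorphic. This is only possible if $r = 0$. Thus the rel of $\cN$ is at most $1$, which proves (1).
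\end{proof}

Lastly, we show that rel deformations have few conserved quantities. A function $H$ on $\cN$ is {\em homogeneous of degree $k \in \R$} if scaling $\om$ by $e^s$ multiplies $H$ by $e^{ks}$ for all $s \in \C$.

\begin{lem} \label{lem:integral}
Suppose $\kappa \neq 0$. Let $H$ be a holomorphic function on $\cN$ that is homogeneous of degree $k \neq 0$ and constant along the flow of every rel vector. Then $H = 0$.
\end{lem}

\begin{proof}
Let $\Gamma \subset \SL(2,\R)$ be the monodromy group of $V_{\rm id}$, and let $\widetilde{G}$ be the universal cover of $\GL^+(2,\R)$. Writing $\re \om$ and $\im \om$ in a flat symplectic basis of $V_{\rm id}$ gives a $\widetilde{G}$-equivariant map from the universal cover of $\cN$ to $\widetilde{G}$. By equivariance, the universal cover of $\cN$ is the product of $\widetilde{G}$ with a fiber, so the fibers are connected. Their tangent spaces consist of the rel vectors. Hence $H$ descends to $\widetilde{G}$, and by homogeneity $|H|$ descends to a continuous $\Gamma$-invariant function on $\GL^+(2,\R)$.

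The measure $\mu$ pushes forward to an invariant probability measure on $\SL(2,\R)/\ol{\Gamma}$. By Borel density, $\Gamma$ is either dense or a lattice. If $\Gamma$ is dense, then $|H| = C\Area(\om)^{k/2}$ for a constant $C$. Since $\log\Area$ is not harmonic on disks, $C = 0$.

It remains to rule out the case where $\Gamma$ is a lattice. The fiber product of $\cN_1$ with itself over $\SL(2,\R)/\Gamma$ then carries an invariant probability measure of full support, obtained by taking the product of the conditional measures of $\mu$ in each fiber. At a point of the fiber product, the two copies of $V_{\rm id}$ are identified compatibly with their $K$-structures, so the two copies of $V_\sigma$ are identified as well. The two Hodge structures on $V_\sigma$ give points $\phi,\psi \in \HH$, well defined up to a common isometry. Let
\[
\delta = \log \frac{|\phi - \ol\psi|^2}{4 \im\phi \, \im\psi} = 2\log\cosh\left(\tfrac{1}{2} d_\HH(\phi,\psi)\right).
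\]
Along a disk for the diagonal action, $\phi$ and $\psi$ are holomorphic, and
\[
\partial_\zeta\partial_{\ol\zeta} \, \delta = \frac{|\phi_\zeta|^2}{4(\im\phi)^2} + \frac{|\psi_\zeta|^2}{4(\im\psi)^2} + 2\re\frac{\phi_\zeta \ol{\psi_\zeta}}{(\phi-\ol\psi)^2}.
\]
Since $|\phi - \ol\psi|^2 = |\phi-\psi|^2 + 4\im\phi\,\im\psi$, this expression is nonnegative, and it is positive wherever $\phi \neq \psi$ and $\phi_\zeta \neq 0$.

By the Schwarz lemma, the oscillation of $\delta$ on $|\zeta| \leq 1/2$ is uniformly bounded. Let $\delta_M = \min(\delta,M)$, and let $\cA$ be the circle average from the proof of Lemma \ref{lem:jensen}. The functions $\cA\delta_M - \delta_M$ are uniformly bounded and have integral $0$. By dominated convergence, $\cA\delta - \delta$ has integral $0$. This function is continuous and nonnegative, so it vanishes, and $\delta$ is harmonic on disks. Since $\lambda = 1/2$, Theorem \ref{thm:KF} and analyticity show that $\phi_\zeta \neq 0$ on a dense open set. Thus $\phi = \psi$ everywhere. This says that the line $V_\sigma^{1,0}$ is constant along rel deformations, which contradicts $\kappa \neq 0$.
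\end{proof}

\section{The wave equation} \label{sec:wave}

In this section, we construct the genus $2$ quotient and conclude the proof of Theorem \ref{thm:main}. We assume that $\kappa \neq 0$, and we normalize $\eta$ as in (\ref{eq:normal}).

Fix a rel vector $r$ with $r_1 = 1$. By adding a generic element of $\ker\kappa$ to $r$, we can arrange that every zero with $r_i = \pm 1$ has velocity $0$ for all vectors in $\ker\kappa$.

The pairing of $\nabla\eta$ with $\eta$ is a nonzero constant by (\ref{eq:kappa}). Differentiating, we see that $\nabla^2\eta$ pairs trivially with $\eta$, so $\nabla^2\eta = -b\eta$ for a holomorphic function $b$ on $\cN$. The operator
\[
\cL = \frac{d^2}{dt^2} + b
\]
annihilates all of the periods of $\eta$. Therefore
\[
G = \partial_t^2 u + bu
\]
is a single-valued meromorphic function on $X$, with poles only at the zeros of $\om$, and $G \circ \tau = -G$. By (\ref{eq:D}), near $Z_i$ we have
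\begin{equation} \label{eq:G}
G = r_i^2 f' - 2r_i Df + \sum_{\nu \geq 0} (\cL a_{i,\nu}) z_i^\nu .
\end{equation}
Since $f' \circ \tau = -f'$, the ratio
\[
R = G/f'
\]
is a rational function on $X/\tau \cong \PP^1$. We also regard $f$ as a rational function on $\PP^1$.

\begin{lem} \label{lem:RH}
If at most two pairs of non-Weierstrass zeros are poles of $f$, then $R = 1$.
\end{lem}

\begin{proof}
By continuity, we may work at a point of $\cN$ where $a_{i,\nu_i} \neq 0$ for all $i$. For a pole $Z_i$ of $f$, let $x_i \in \PP^1$ be its image. Let $p_i$ be the order of the pole of $f$ at $x_i$, and let $e_i$ be the order of vanishing of $R - r_i^2$ at $x_i$. Both orders are measured on $\PP^1$.

Suppose $Z_i$ is not a Weierstrass point. Then $w_i$ is a coordinate at $x_i$, and $p_i = N_i(1-\nu_i) \leq N_i/2$. The function $f'$ has a pole of order $N_i + p_i$. By (\ref{eq:G}), the function $G - r_i^2f'$ has a pole of order at most $p_i$. If $p_i = N_i/2$, this order is at most $p_i - 1$, because $c_i$ is constant. In both cases,
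\begin{equation} \label{eq:pair}
e_i \geq 2p_i + 1 .
\end{equation}
In particular, $R(x_1) = 1$.

Suppose $Z_i$ is a Weierstrass point. Then $w_i^2$ is a coordinate at $x_i$. The integer $k = N_i\nu_i$ is odd and at least $N_i/2 \geq 3/2$, so $k \geq 3$, and $2p_i = N_i - k$. Since $r_i = 0$, the function $G$ is holomorphic at $Z_i$, and it vanishes there because it is odd. By (\ref{eq:G}), it vanishes to order at least $k$ in $w_i$. On the other hand, $f'$ has a pole of order $2N_i - k$ in $w_i$. Thus
\begin{equation} \label{eq:weier}
e_i \geq N_i \geq 2p_i + 3 .
\end{equation}

The $1$-form $G\om$ is $\tau$-invariant, so it descends to $\PP^1$, where it equals $R\,df$. By (\ref{eq:G}), it is holomorphic away from the poles of $f$. At the poles of $f$, the function $R$ is finite. So the degree of $R$ is at most the number of zeros of $df$ on $\PP^1$, which is $\sum (p_i+1) - 2$. If $R$ is nonconstant, the Riemann--Hurwitz formula gives
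\[
\sum (e_i - 1) \leq 2\deg R - 2 \leq \sum (2p_i+2) - 6,
\]
where the sums are over the poles of $f$ in $\PP^1$. By (\ref{eq:pair}) and (\ref{eq:weier}), this requires at least three pairs of non-Weierstrass poles. So $R$ is constant, and $R = R(x_1) = 1$.
\end{proof}

In genus $4$, there is one stratum to which Lemma \ref{lem:RH} may not apply.

\begin{lem} \label{lem:four}
If $g = 4$ and $\om$ has six simple zeros, then $R = 1$.
\end{lem}

\begin{proof}
Suppose not. By Lemma \ref{lem:RH} and its proof, $f$ has three simple poles $x_1,x_2,x_3 \in \PP^1$, and at a generic point of $\cN$ we have $0 < \deg R \leq 4$ and $e_j \geq 3$. In particular, the values $R(x_j) = r_j^2$ are distinct.

Let $\{i,j,k\} = \{1,2,3\}$, and choose a coordinate $x$ on $\PP^1$ with $x_i = \infty$. The principal part of $f$ at $x_j$ is $c_jA_j/(x-x_j)$, where $A_j$ is the value of $dx/dw_j$ at $x_j$, and similarly at $x_k$. The form $(R - r_i^2)\,df$ vanishes at $\infty$, and its principal parts show that it equals
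\[
-(r_j^2-r_i^2)\frac{c_jA_j\,dx}{(x-x_j)^2} - (r_k^2-r_i^2)\frac{c_kA_k\,dx}{(x-x_k)^2}.
\]
Hence $(r_j^2-r_i^2)c_jA_j + (r_k^2-r_i^2)c_kA_k = 0$, and $A_k/A_j$ is a nonzero constant on $\cN$.

We show that this ratio in fact varies. All zeros are poles of $f$, so $\ker\kappa = 0$ by Lemma \ref{lem:trivial}, and $r$ is real. Start with a surface in $\cN$ that has a horizontal cylinder, and flow along $r$ for a generic small imaginary time. The cylinder persists, and no horizontal saddle connection now joins zeros with different velocities. Since $\cN$ has rank one, the horizontal direction is periodic \cite{Wri:cyl}.

Consider the union of the singular horizontal leaves on $\PP^1$. Its components are the vertices of a tree whose edges are the complementary cylinders. The points $x_1,x_2,x_3$ lie on distinct components. Any other component is a segment joining two simple poles of the quadratic differential, and is a leaf of the tree. So the three components containing zeros form a path. Label them so that $x_j$ is in the middle, and normalize $x_i = \infty$, $x_j = 1$, $x_k = 0$.

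Now apply ${\rm diag}(1,T)$ with $T \to \infty$. A neighborhood of fixed width of the singular leaves does not change up to isometry. A fixed disk around $x_k$ is separated from $1$ and $\infty$ by an annulus whose modulus tends to infinity, so $A_k \to 0$. The component through $x_j$ contains $1$ and separates $0$ from $\infty$, so it has diameter at least $1$ in the coordinate $x$. Since $x$ is univalent on a fixed neighborhood of this component, the Koebe distortion theorem bounds $|A_j|$ from below. Thus $A_k/A_j \to 0$, a contradiction.
\end{proof}

The identity $R = 1$ is the wave equation
\begin{equation} \label{eq:wave}
\partial_t^2 u + bu = u'' .
\end{equation}
It forces $f$ to have the same form at all of its poles.

\begin{lem} \label{lem:local}
Suppose (\ref{eq:wave}) holds on $\cN$. At a zero $Z_i$ with $c_i = 0$, the function $f$ is a power series in $z_i$. If $c_i \neq 0$, then $r_i = \pm 1$. Moreover, there are holomorphic functions $h_0,h_1,\dots$ and $s_1,s_2,\dots$ on $\cN$ such that at every zero with $c_i \neq 0$ and $r_i = 1$,
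\begin{equation} \label{eq:local}
f = (h_0 + h_1z_i + \cdots) + c_i z_i^{-1/2}(1 + s_1z_i + s_2z_i^2 + \cdots).
\end{equation}
\end{lem}

\begin{proof}
Set $a_{i,\nu} = 0$ for every exponent $\nu$ that does not occur in the expansion of $u$. By (\ref{eq:G}), the coefficient of $z_i^{\nu-2}$ in (\ref{eq:wave}) gives
\[
(r_i^2-1)\nu(\nu-1)a_{i,\nu} - 2r_i(\nu-1)\dot a_{i,\nu-1} + \cL a_{i,\nu-2} = 0 .
\]
If $r_i^2 \neq 1$, induction shows that $a_{i,\nu} = 0$ for all $\nu \notin \Z$. So $c_i = 0$ and $f$ is a power series in $z_i$. By applying $\tau$, it remains to consider zeros with $r_i = 1$. There we have
\begin{equation} \label{eq:recursion}
2\nu \, \dot a_{i,\nu} = \cL a_{i,\nu-1}, \qquad \nu > 0 .
\end{equation}

For $\nu > 0$, the coefficient $a_{i,\nu}$ is a holomorphic function on $\cN$, homogeneous of degree $1/2 - \nu$. We claim that it is constant along $\ker\kappa$. A vector in $\ker\kappa$ moves neither $Z_i$ nor $Z_1$. By Lemma \ref{lem:trivial}, the derivative of each coefficient at these zeros is $\alpha$ times that coefficient. Since $a_{1,1/2} = 2$, we have $\alpha = 0$, as claimed. Lemma \ref{lem:integral} therefore gives the following principle. For $\nu > 0$ with $\nu \neq 1/2$, a constant linear combination of the coefficients $a_{i,\nu}$ with $r_i = 1$ vanishes as soon as its derivative in $t$ vanishes.

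We apply this principle inductively, using (\ref{eq:recursion}). First, $a_{i,\nu} = 0$ for $\nu \notin \frac{1}{2}\Z$. Second, starting from $a_{i,1/2} = c_ia_{1,1/2}$, we get $a_{i,\nu} = c_ia_{1,\nu}$ for $\nu \in \frac{1}{2} + \Z$. Third, $Z_i$ and $Z_1$ have the same velocity for every rel vector, so $Z_i - Z_1$ is torsion in $A$ by Theorem \ref{thm:split}. Thus $a_{i,0} - a_{1,0}$ is locally a fixed rational combination of periods of $\eta$, and $\cL a_{i,0} = \cL a_{1,0}$. It follows that $a_{i,\nu} = a_{1,\nu}$ for all positive integers $\nu$. Differentiating the expansion of $u$ in $z_i$ gives the lemma.
\end{proof}

\begin{thm} \label{thm:genus2}
Suppose (\ref{eq:wave}) holds on $\cN$. Then at every point of $\cN$, there is a polynomial $Q$ of degree $6$ such that $(f')^2 = Q(f)$.
\end{thm}

\begin{proof}
The function $\partial_t f$ is $\tau$-invariant, so it is a rational function on $\PP^1$. By Lemma \ref{lem:local} and (\ref{eq:D}), it has poles only at the poles of $f$. Let $I$ be the set of indices with $c_i \neq 0$ and $r_i = 1$. The poles of $f$ on $\PP^1$ are the distinct points $x_i$, $i \in I$, and they have orders $p_i = N_i/2$.

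Let $F = f - h_0$. Fix $i \in I$, and abbreviate $c = c_i$ and $y = z_i$. From (\ref{eq:local}) and $\partial_tf = Df - f'$, we compute
\begin{align*}
F &= cy^{-1/2} + cs_1y^{1/2} + h_1y + cs_2y^{3/2} + O(y^2), \\
\frac{F^3}{2c^2} &= \tfrac{1}{2}cy^{-3/2} + \tfrac{3}{2}cs_1y^{-1/2} + \tfrac{3}{2}h_1 + \tfrac{3}{2}c(s_2+s_1^2)y^{1/2} + O(y), \\
\partial_tf &= \tfrac{1}{2}cy^{-3/2} - \tfrac{1}{2}cs_1y^{-1/2} + (\dot h_0 - h_1) + c\left(\dot s_1 - \tfrac{3}{2}s_2\right)y^{1/2} + O(y).
\end{align*}
Define a rational function $U$ and a number $\beta$, neither of which depends on $i$, by
\[
U = \partial_tf + 2s_1F - \dot h_0 + \tfrac{5}{2}h_1, \qquad \beta = \dot s_1 - 3s_2 + \tfrac{1}{2}s_1^2 .
\]
The expansions above show that near $x_i$,
\[
U = \frac{F^3}{2c_i^2} + \frac{\beta c_i^2}{F} + O(F^{-2}).
\]
The residue theorem for $U\,dF$ on $\PP^1$ gives $\beta\sum_{i \in I} p_ic_i^2 = 0$. By (\ref{eq:kappa}), we have $4\sum_{i \in I} p_ic_i^2 = \kappa_r \neq 0$. Hence $\beta = 0$, and $U/F^3 = 1/(2c_i^2) + O(F^{-5})$ near $x_i$.

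The form $d(U/F^3)$ therefore vanishes to order at least $5p_i - 1 \geq 4p_i$ at each $x_i$, so it has at least $4\deg F$ zeros. Its poles lie at zeros of $F$, and a zero of order $m$ gives a pole of order at most $3m+1 \leq 4m$. So it has at most $4\deg F$ poles. A nonzero $1$-form on $\PP^1$ has two more poles than zeros, so $d(U/F^3) = 0$. Since $c_1 = 1$, we get $U = F^3/2$.

We have shown that $\partial_tf = P(f)$, where $P$ is a cubic polynomial with leading coefficient $1/2$ whose coefficients are holomorphic in $t$. Differentiating (\ref{eq:wave}) in $z$ gives
\[
f'' = \partial_t^2f + bf = \dot P(f) + P_f(f)P(f) + bf ,
\]
where $P_f$ is the derivative of $P$ with respect to its argument. The right side is a polynomial of degree $5$ in $f$. Multiplying by $2f'$ and integrating completes the proof.
\end{proof}

\begin{proof} (of Theorem \ref{thm:main})
Suppose $\cN$ does not cover a Teichm\"uller curve. By Theorem \ref{thm:general} and its proof, condition (2) fails and $\kappa \neq 0$.

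Under condition (1), Lemma \ref{lem:RH} gives $R = 1$. Under condition (3), the hyperplane $\ker\kappa = \{r_1 = 0\}$ moves every pair of zeros other than $Z_1,\tau(Z_1)$. By Lemma \ref{lem:trivial}, none of these other pairs are poles of $f$, so Lemma \ref{lem:RH} applies again. Under condition (4), either condition (1) holds, or $g = 4$ and $\om$ has six simple zeros, in which case Lemma \ref{lem:four} gives $R = 1$.

In all cases, (\ref{eq:wave}) holds. By Theorem \ref{thm:genus2}, the function field of $Y$ is $\C(f,f')$ with $(f')^2 = Q(f)$ and $\deg Q = 6$. So $Y$ has genus at most $2$, and by Lemma \ref{lem:quotient} its genus is exactly $2$. The cohomology of $Y$ contains all of the planes $V_\sigma$. Hence $[K:\Q] = 2$, the Jacobian of $Y$ is isogenous to $A$, and $(Y,\om)$ is an eigenform for real multiplication by Theorem \ref{thm:split}.
\end{proof}

\begin{rmk}
Lemma \ref{lem:local} and Theorem \ref{thm:genus2} hold in every stratum. To remove conditions (1)--(4) from Theorem \ref{thm:main}, it would suffice to show that $R$ is constant when three or more pairs of non-Weierstrass zeros are poles of $f$. We have not been able to do this in general.
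\end{rmk}

\end{document}
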